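# The unavoidable immersions of large $k$-edge-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the unavoidable immersions of large $k$-edge-connected graphs for every $k\ge2$. Previously they were known for $k\le4$. For even $k$ there is exactly one family, the cycles with all edges of multiplicity $k/2$. For odd $k$ there are exactly $1+\lfloor (k+1)^2/16\rfloor$ families, which we list. We also prove an unavoidable-structure theorem for large $k$-edge-connected sets of vertices. It shows that $3t$ is the exact connectivity that forces a long $t$-fold cycle rooted in such a set.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A graph $G$ *immerses* $H$ if the vertices of $H$ can be mapped to distinct *branch vertices* of $G$, and its edges to edge-disjoint paths joining the corresponding branch vertices. Let $C_{t,r}$ be the $r$-cycle with every edge of multiplicity $t$.

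Which large $k$-edge-connected graphs must be immersed in a sufficiently large $k$-edge-connected graph? The following cases are known (see also [1]).

- For $k=2$, a long cycle is unavoidable; a proof appears in [4].
- For $k=3$, Barnes [2] found two families.
- For $k=4$, Ding and Qualls [4] proved Barnes's conjecture that $C_{2,r}$ is unavoidable.

For higher connectivity, Ding and Qualls proved that large $(6t-4)$-edge-connected graphs immerse $C_{t,r}$. To my knowledge, no case $k\ge5$ had been determined. We determine all of them.

The **necklace** $N^k_r$ is an $r$-cycle in which one edge has multiplicity $\lfloor k/2\rfloor$ and all others have multiplicity $\lceil k/2\rceil$. Thus $N^{2t}_r=C_{t,r}$.

The **ladder** $L_r(a,b,c)$ has vertices $x,y,u_1,\dots,u_r,v_1,\dots,v_r$ and consists of:

- the path $xu_1\dots u_ry$, with multiplicities $a,b,a,b,\dots$;
- the path $xv_1\dots v_ry$, with multiplicities $b,a,b,a,\dots$;
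- the *rungs* $u_iv_i$ and the edge $xy$, each with multiplicity $c$.

For even $k$, let $\mathcal U_k(r)=\{N_r^k\}$. For odd $k$, let
$$\mathcal U_k(r)=\{N_r^k\}\cup\{L_r(a,b,c):\ a+b+c=k,\ \ a\le b<k/2,\ \ c<k/2\}.$$
For each $c\in\{1,\dots,(k-1)/2\}$ there are $\lceil c/2\rceil$ choices of $(a,b)$. So there are $\lfloor(k+1)^2/16\rfloor$ ladders. A *family* is obtained by letting $r$ vary.

**Theorem 1.** *Let $k\ge2$ and $r\ge3$.*

*(a) Every $k$-edge-connected graph with sufficiently many vertices immerses a member of $\mathcal U_k(r)$.*

*(b) Every member of $\mathcal U_k(r)$ is $k$-edge-connected, and is immersed in no graph from any of the other families for this $k$. Hence no family can be omitted.*

In particular, $6t-4$ can be replaced by the optimal value $2t$.

The *cyclic cutwidth* of $H$ is the least $t$ such that $H$ is immersed in some $C_{t,r}$. The following is immediate.

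**Corollary 2.** *A graph is immersed in every sufficiently large $2t$-edge-connected graph if and only if its cyclic cutwidth is at most $t$.*

For example, for odd $n\ge3$, the least edge-connectivity that forces $K_n$ in large graphs is exactly $(n^2-1)/4$. Routing $K_n$ along the shorter arcs of an $n$-cycle uses each edge $(n^2-1)/8$ times. On the other hand, a path with multiplicities $(n^2-1)/4-1$ does not immerse $K_n$.

A set $S\subseteq V(G)$ is *$k$-edge-connected* if any two of its vertices are joined by $k$ edge-disjoint paths in $G$. Ding and Qualls [4] proved that a large $(15t-6)$-edge-connected set contains the branch vertices of an immersion of $C_{t,r}$. We prove the following.

**Theorem 3.** *Let $k\ge2$ and $r\ge3$. Let $S$ be a $k$-edge-connected set in $G$, with $|S|$ sufficiently large in terms of $k$ and $r$. Then there are distinct $v_1,\dots,v_r\in S$ with the following properties.*

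*(a) For some $m,s\ge0$ with $2m+s=k$, the graph $G$ contains an immersion of $C_{m,r}$ with branch vertices $v_1,\dots,v_r$ and $s$ trees each containing all the $v_i$. The immersion and the trees are pairwise edge-disjoint.*

*(b) $G$ immerses $C_{\lfloor k/3\rfloor,r}$ with branch vertices $v_1,\dots,v_r$.*

*The multiplicity $\lfloor k/3\rfloor$ is best possible.*

Part (a) loses no connectivity, since the structure it provides makes $\{v_1,\dots,v_r\}$ $k$-edge-connected. It is an edge counterpart of the theorem of Geelen and Joeris [5] on highly connected sets. Substituting (b) into the argument of [4, Section 9] also lowers the connectivity in the line-graph theorem proved there from $30t-15$ to $6t-3$.

**Method.** As in [4], we begin with a long linear structure of bounded width. The main new step, Proposition 8, turns a long chain of bounded cuts into a long chain of *minimum* cuts while preserving $k$-edge-connectivity. The pieces between consecutive minimum cuts can then be classified exactly.

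Besides Menger's theorem and the known cases $k=2,3$, we use Mader's splitting theorem [6] and a theorem of Marx and Wollan [7]. The proof of Theorem 3 does not need the latter.

## 2. Preliminaries

Fix $k\ge2$. For $X\subseteq V(G)$, let $\overline X$ be its complement. Let $\delta(X)$ be the set of edges with exactly one end in $X$; these edges *cross* $X$. Put $d(X)=|\delta(X)|$. We say that $X$ *splits* a set if both $X$ and $\overline X$ meet it. We often use submodularity:
$$d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).$$

For disjoint sets $A,B$, let $\lambda(A,B)$ be the maximum number of edge-disjoint $A$–$B$ paths. A *minimum $A$–$B$ cut* is a set $X$ with $A\subseteq X\subseteq\overline B$ and $d(X)=\lambda(A,B)$. These sets are closed under union and intersection.

*Lifting* edges $uv,vw$ at $v$ replaces them by an edge $uw$, which is deleted if it is a loop. A *reduction* of $G$ is obtained by lifts and by deleting edges and vertices. It is *proper* if it differs from $G$. Up to isomorphism, the reductions of $G$ are the graphs immersed in $G$.

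Vertices keep their names in a reduction $H$, and cuts never grow:
$$d_H(X\cap V(H))\le d_G(X).\tag{1}$$
We continue to write $X$ for $X\cap V(H)$.

A *network* $(G,S)$ is a graph with a $k$-edge-connected set $S$ of at least two *terminals*. A $k$-edge-connected graph is regarded as a network with $S=V(G)$. A set $U$ is *tight* if it splits $S$ and $d(U)=k$.

A *$p$-chain of length $n$* is a sequence $X_0\subset\dots\subset X_n$ with $d(X_i)\le p$ for all $i$, such that each of the sets
$$A=X_0,\qquad Z_i=X_i\setminus X_{i-1}\ \ (1\le i\le n),\qquad B=\overline{X_n}$$
contains a terminal. The $Z_i$ are the *blocks*, and $Z$ denotes their union. We use this notation for every chain. Note that $d(Z)\le2p$.

**Mader's theorem [6].** *Let $v$ be a vertex of a connected graph, of degree $2$ or at least $4$, and incident with no cut-edge. Then some lift at $v$ preserves $\lambda(x,y)$ for all distinct $x,y\ne v$.*

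By iteration, a vertex of even degree in a 2-edge-connected graph can be *split off*. This means that all its edges are lifted in pairs and it is deleted, preserving $\lambda$ between all other vertices.

The following operations are standard; compare [3, 6].

**Lemma 4.** *(a) Let $U$ be tight in a network $(G,S)$, and let $u\in U\cap S$. Contracting $U$ to a single vertex named $u$ gives a reduction in which $(S\setminus U)\cup\{u\}$ is $k$-edge-connected.*

*(b) If a $k$-edge-connected graph has a vertex of degree at least $k+2$, then some lift leaves it $k$-edge-connected.*

*(c) Let $k$ be odd, and let $e=uv$ be an edge of a $k$-edge-connected graph $G$ with at least four vertices. Suppose that $e$ lies in no cut of size $k$ other than possibly $\delta(u)$ and $\delta(v)$. Then $G-e$ has a $k$-edge-connected reduction containing $V(G)\setminus\{u,v\}$.*

*Proof.* (a) Take $k$ edge-disjoint paths from $u$ to a terminal outside $U$. Each uses exactly one edge of $\delta(U)$. Lift each path up to and including that edge, and delete what remains inside $U$ apart from $u$. Every cut of the contracted graph is a cut of $G$.

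(b) Apply Mader's theorem at such a vertex $v$. Its degree remains at least $k$, and every cut other than $\delta(v)$ separates two other vertices.

(c) Let $D$ be the set of ends of $e$ that have degree $k$. The graph $G-e$ is 2-edge-connected, and $V(G)\setminus D$ is $k$-edge-connected in it. The vertices of $D$ now have even degree. Split them off. ∎

## 3. From bounded cuts to minimum cuts

Given a chain in a network $(G,S)$, call an edge *essential* if both its ends lie in $Z$ and it crosses a tight set that splits $S\setminus Z$.

**Lemma 5.** *If a $p$-chain has more than $4^pk\ell$ essential edges, then the network has a strictly increasing sequence of $\ell+1$ tight sets.*

*Proof.* Let $R$ be the set of vertices outside $Z$ with a neighbour in $Z$, so $|R|\le2p$. For each essential edge $e$, choose a tight set $U_e$ that witnesses this. There is a set $F$ of more than $k\ell$ essential edges for which $U_e\cap R$ is the same. Fix one of the corresponding sets $U$, and terminals $x\in U\setminus Z$ and $y\in\overline U\setminus Z$.

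For $e\in F$, put
$$U_e'=(U\setminus Z)\cup(U_e\cap Z),\qquad U_e''=(U_e\setminus Z)\cup(U\cap Z).$$
Since $U$ and $U_e$ agree on $R$, we have $d(U_e')+d(U_e'')=2k$. Both sets split $S$, so both are tight. Thus every $e\in F$ crosses a minimum $x$–$y$ cut, namely $U_e'$.

Let $Y_0\subsetneq\dots\subsetneq Y_h$ be a maximal nested sequence of minimum $x$–$y$ cuts. Then $Y_0\subseteq U_e'\subseteq Y_h$. If $e\in F$ crossed no $Y_j$, both its ends would lie in some $Y_j\setminus Y_{j-1}$. The minimum cut $Y_{j-1}\cup(U_e'\cap Y_j)$ would then lie strictly between $Y_{j-1}$ and $Y_j$, a contradiction. Hence $k\ell<|F|\le k(h+1)$, and so $h\ge\ell$. ∎

For the rest of this section, $G$ is $k$-edge-connected. A chain in $G$ is *irreducible* if no proper $k$-edge-connected reduction contains $A\cup B$ and at least one vertex of every block. By (1), every $p$-chain can be made irreducible by passing to a reduction.

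**Lemma 6.** *Consider an irreducible $p$-chain with $\lambda(A,B)=p$. Suppose that every essential edge with both ends in $Z_i$ crosses a minimum $A$–$B$ cut. Then either $Z_i$ is a single vertex of degree $2\lceil k/2\rceil$, or $k$ is odd and $Z_i$ consists of two vertices of degree $k$.*

*Proof.* By Lemma 4(b), all degrees are $k$ or $k+1$. If $Z_i$ contains a vertex of even degree, it contains no other vertex, since otherwise we could split the first one off. So assume that all degrees in $Z_i$ are odd.

Take $p$ edge-disjoint $A$–$B$ paths. They use every edge that crosses a minimum $A$–$B$ cut. By parity, a vertex $u\in Z_i$ has an unused edge $e=uv$. This edge crosses no minimum $A$–$B$ cut. Hence $v\in Z_i$, and $e$ is not essential.

By irreducibility, $e$ crosses some tight set. Let $U$ be any such set. After complementing, we may assume that $U\subseteq Z$. If $U$ meets $X_{i-1}$, then
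$$d(U\cup X_{i-1})\le k+p-d(U\cap X_{i-1})\le p.$$
Then $U\cup X_{i-1}$ is a minimum $A$–$B$ cut crossed by $e$, which is impossible. Symmetrically, $U$ does not meet $\overline{X_i}$. So $U\subseteq Z_i$, and Lemma 4(a) with irreducibility gives $U=\{u\}$ or $U=\{v\}$.

It follows that $k$ is odd and all vertices of $Z_i$ have degree $k$. Moreover, Lemma 4(c) applies to $e$. Irreducibility now forces $Z_i=\{u,v\}$. ∎

**Lemma 7.** *Let $p>k$, and let $n$ be sufficiently large in terms of $k,p,\ell$. If $G$ has a $p$-chain of length $n$, then it has a $k$-edge-connected reduction $H$ such that either*

*(i) $H$ has a $k$-chain of length $\ell$; or*

*(ii) $A\cup B\subseteq V(H)$ and $\lambda_H(A,B)<p$.*

*Proof.* Suppose not. We may assume that the chain is irreducible. Since (ii) fails, $\lambda(A,B)=p$. Since (i) fails, Lemma 5 shows that at most $M=4^pk\ell$ edges are essential.

**Odd $k$.** Every block has an edge leaving it. So at least $n/2-2p$ edges join two different blocks. For large $n$, one of these edges is not essential, say $e=uv$ with $u\in X_i$ and $v\notin X_i$.

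As long as $e$ crosses a tight set $U\subseteq Z$ with $|U|\ge2$, contract $U$ onto the end of $e$ that it contains. This gives a reduction by Lemma 4(a). The edge $e$ survives, and it remains non-essential because contraction creates no new cuts.

When the process stops, Lemma 4(c) applies to $e$. At this point $d(X_i)\le p$ by (1), and $e$ crosses $X_i$. Deleting $e$ and applying Lemma 4(c) gives (ii), a contradiction.

**Even $k=2t$.** By Lemma 6, all but at most $M$ blocks are single vertices of degree $k$. For large $n$, there are $h>\ell\binom pt$ consecutive such blocks $z_1,\dots,z_h$. Let $A'$ and $B'$ be the sets of all vertices before and after these blocks.

Split off $z_1,\dots,z_h$, obtaining a $k$-edge-connected graph $G_0$ on $A'\cup B'$. Since (ii) fails, $G_0$ has $p$ edges between $A'$ and $B'$. They arise from $p$ edge-disjoint trails of $G$.

Each of the sets $A'\cup\{z_1,\dots,z_j\}$, for $0\le j\le h$, is crossed by exactly $p$ edges. So each trail crosses each of these sets exactly once, and together the trails use all edges at the $z_j$. Consequently:

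- the trails are paths that visit the $z_j$ in increasing order;
- each $z_j$ lies on exactly $t$ of them;
- $G_0$ is obtained by lifting these paths.

Choose $\ell+1$ of the $z_j$ that lie on the same $t$ paths, and call them $w_0,\dots,w_\ell$ in order. Lift the paths at all the other $z_j$ and delete those vertices. Call the result $H$.

The graph $H$ arises from $G_0$ by repeatedly subdividing $t$ distinct edges and identifying the $t$ new vertices. This operation preserves $2t$-edge-connectivity: the new vertex has degree $2t$, and every other cut is at least as large as a cut of the old graph. So $H$ is $k$-edge-connected. The sets $\{w_0,\dots,w_j\}$ form a $k$-chain of length $\ell$ in $H$. This gives (i), a contradiction. ∎

**Proposition 8.** *For all $p\ge k$ and $\ell$ there is $n(p,\ell)$ with the following property. Every $k$-edge-connected graph with a $p$-chain of length $n(p,\ell)$ has a $k$-edge-connected reduction with a $k$-chain of length $\ell$.*

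*Proof.* Use induction on $p$. The case $p=k$ is trivial.

For $p>k$, take $n(p-1,\ell)+1$ successive subchains, each long enough for Lemma 7, with a spare block between consecutive subchains. Apply Lemma 7 to them in turn. If outcome (i) occurs, we are done.

Otherwise, each application gives a set with at most $p-1$ crossing edges that lies between the first and last sets of its subchain. It keeps all vertices outside the blocks of that subchain, and by (1) it increases no cut. Because the spare blocks survive, the new sets form a $(p-1)$-chain of length $n(p-1,\ell)$. Apply induction. ∎

## 4. Proof of Theorem 1(a)

The cases $k=2,3$ are known [2, 4]; Barnes's two families are $N_r^3$ and $L_r(1,1,1)$. Let $k\ge4$.

### Finding a chain

We use the following theorem, with its bound on tree-cut width written out.

**Theorem (Marx and Wollan [7, Theorem 1]).** *Let $k\ge4$ and let $H$ have maximum degree $k$. There is $g$ such that, for every $k$-edge-connected graph $G$ that does not immerse $H$, there are a tree $T$ and a partition of $V(G)$ into possibly empty bags $V_\tau$, $\tau\in V(T)$, satisfying:*

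- *each edge of $T$ determines a cut of $G$ of size at most $g$;*
- *$|V_\tau|+\deg_T(\tau)\le g$ for each $\tau$.*

Apply this to a $k$-regular member $H$ of $\mathcal U_k(r)$. We may assume that $G$ does not immerse $H$, and that $g\ge k$.

Root $T$, and let $W_\tau$ be the union of the bags at and below $\tau$. If $|W_\tau|>g$, some child $\sigma$ satisfies $|W_\sigma|\ge(|W_\tau|-g)/g$. Following such children from the root gives nested sets, and the number of distinct ones tends to infinity with $|V(G)|$. So $G$ has a $g$-chain as long as we wish.

By Proposition 8, we may assume that $G$ has a $k$-chain of length $(2^k+4^k)kr$. Contract $A$ and $B$ to vertices $x$ and $y$, and make the chain irreducible. Every essential edge now crosses a minimum $x$–$y$ cut by definition. So Lemma 6 applies to every block.

### Classifying the blocks

We construct $k$ edge-disjoint $x$–$y$ paths, called *rails*. It suffices to specify, for each block, how the $k$ edges of $\delta(X_{i-1})$ continue to the $k$ edges of $\delta(X_i)$. An edge in both cuts simply passes the block.

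If $Z_i$ is a single vertex, it has $\lceil k/2\rceil$ edges to each of $X_{i-1}$ and $\overline{X_i}$. Pair these arbitrarily. The *type* of the block is the set of rails through it.

Suppose that $Z_i=\{u,v\}$, so $k$ is odd. Contracting $X_{i-1}$ to $x$ and $\overline{X_i}$ to $y$ gives a $k$-regular graph on four vertices. In such a graph, opposite pairs of vertices have equal edge multiplicity $\mu$. Name $u$ and $v$ so that
$$a=\mu(xu)=\mu(vy)\ \le\ b=\mu(xv)=\mu(uy),\qquad c=\mu(uv)=\mu(xy).$$
Then $a+b+c=k$. The cuts with two vertices on each side have sizes $2(k-a)$, $2(k-b)$ and $2(k-c)$. Hence $a,b,c<k/2$, and in particular $b-a<c$.

We may therefore route $a$ rails through $u$ only, $a$ rails through $v$ only, and $b-a$ rails through $v$ and then $u$. The other $c$ rails pass the block. The *type* of the block is this ordered partition of the rails into four classes.

There are at most $2^k+4^k$ types, so some $kr$ blocks have the same type. If they are single vertices, then $r-2$ of them, together with $x$, $y$ and the rails, give an immersion of $N_r^k$.

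### Extracting a ladder

Otherwise, keep $q=(r-1)(a+1)+1\le kr$ of these blocks, and call them $\{u_i,v_i\}$ for $1\le i\le q$, in order. Keep all edges inside these blocks, and lift the rails at the other blocks. We obtain a reduction with the following multiplicities.

| Edges | Multiplicity |
|---|---|
| $u_iu_{i+1},\ v_iv_{i+1},\ xu_1,\ v_qy$ | $a$ |
| $xv_1,\ u_qy$ | $b$ |
| $u_iv_{i+1}$ | $b-a$ |
| $u_iv_i,\ xy$ | $c$ |

If $a=b$, this is $L_q(a,a,c)$, which immerses $L_r(a,a,c)$.

Suppose that $a<b$. For $j=i+a+1$, we route $a$ red paths from $v_i$ to $u_j$ and $b$ blue paths from $u_i$ to $v_j$. They will be edge-disjoint, with their interiors in the intermediate blocks.

Start the paths along the edges from block $i$ to block $i+1$. At each intermediate block $h$, exactly $a$ paths arrive at $u_h$ and $b$ arrive at $v_h$. Continue them as follows.

1. Send $b-a$ paths from $v_h$ across the rung, taking red ones first. Send the other $a$ to $v_{h+1}$.
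2. Of the $b$ paths now at $u_h$, send $a$ to $u_{h+1}$, including all the red ones. Send the rest to $v_{h+1}$.

Each block moves at least one more red path to the $u$-side, until all are there. After $a$ intermediate blocks, all red paths arrive at $u_j$, and so all blue paths arrive at $v_j$.

Do this between consecutive members of the $r$ blocks numbered $1,\ a+2,\ 2a+3,\dots,q$. Together with their rungs and the edges at $x$ and $y$, these paths form an immersion of $L_r(a,b,c)$. Each side of this ladder alternates between $u$-vertices and $v$-vertices. ∎

## 5. Proof of Theorem 1(b)

Every cut of a necklace contains at least two parallel classes, so $N_r^k$ is $k$-edge-connected. This settles even $k$. Let $k$ be odd.

In a ladder from our list, put $W_i=\{x,u_1,v_1,\dots,u_i,v_i\}$ for $0\le i\le r$.

**Claim.** *For $r\ge1$, the nonempty proper sets $U$ with $d(U)\le k$ are the singletons, the sets $W_i$, and their complements. All of them have $d(U)=k$ and odd size.*

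For $r=1$, this follows from $a,b,c<k/2$. For $r>1$, contracting either $W_1$ or its complement gives a shorter ladder. So by induction the claim holds whenever $U$ or $\overline U$ is contained in $W_1$ or $\overline{W_1}$.

In the remaining case, the four intersections of $U,\overline U$ with $W_1,\overline{W_1}$ are nonempty. Each has $d\ge k$ by the previous case. Submodularity forces $d=k$ for all four. But then
$$k=d(W_1)\equiv d(W_1\cap U)+d(W_1\setminus U)=2k\pmod 2,$$
a contradiction. This proves the claim. In particular, the ladders are $k$-edge-connected.

A necklace has a vertex of degree $k+1$. So it is not immersed in a ladder, which is $k$-regular.

Suppose that a necklace immerses a ladder. Order the necklace along its path of multiplicity $\lceil k/2\rceil$. Some initial segment contains exactly two branch vertices, and it has $d=k$. By (1), this contradicts the claim.

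Finally, suppose that $H=L_r(a,b,c)$, with $r\ge3$, is a reduction of $G=L_n(a',b',c')$. Intersect the sets $\emptyset,W_0,\dots,W_n,V(G)$ of $G$ with $V(H)$. The sizes grow by at most two at each step. Every nonempty proper intersection is tight in $H$, and so has odd size. Since $|V(H)|\ge8$, two consecutive intersections have sizes $3$ and $5$. Their difference is a rung of $G$, and by the claim it is also a rung of $H$.

In both graphs, contract the part on each side of this rung to a vertex. We obtain an immersion of $L_1(a,b,c)$ in $L_1(a',b',c')$ that maps the ends of the rung to the ends of the rung. Both graphs have $2k$ edges, so every path of the immersion is a single edge. Hence $c=c'$ and $\{a,b\}=\{a',b'\}$. ∎

## 6. Proof of Theorem 3

We allow a little more than reductions. Say that $(G,S)$ *contains* a network $(H,S')$, where $S'\subseteq S$, if there are

- a map $V(H)\to V(G)$ that fixes $S'$, not necessarily injective; and
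- edge-disjoint paths in $G$, possibly of length zero, joining the images of the ends of the edges of $H$.

Containment is transitive and does not increase $\lambda$ between sets of terminals. The conclusions (a) and (b) of Theorem 3 pass from $(H,S')$ to $(G,S)$.

A network $(G,S)$ is *minimal* if $S$ is not a $k$-edge-connected set of any proper reduction of $G$.

**Lemma 9.** *In a minimal network, the non-terminals have degree $3$ and induce a forest. Consequently:*

- *every nonempty set $W$ of non-terminals satisfies $|W|\le d(W)-2$;*
- *the number of edges is bounded in terms of $k$ and $|S|$.*

*Proof.* A cut of size at most one has a side without terminals, which could be deleted. So $G$ is 2-edge-connected, and Mader's theorem shows that non-terminals have degree $3$. By minimality, every edge crosses a tight set.

Suppose that the non-terminals contain a cycle $C$. Let $U$ be a smallest tight set crossed by an edge of $C$. A non-terminal $w\in U$ has at most one edge leaving $U$, since otherwise $d(U\setminus\{w\})<k$. So some edge $e$ of $C$ has both ends in $U$.

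Let $U'$ be a tight set crossed by $e$. Both $U$ and $U'$ split $S$. After possibly complementing $U'$, there is therefore a terminal in $U\cap U'$ and one outside $U\cup U'$. By submodularity, $U\cap U'$ is tight. It is crossed by $e$ and is smaller than $U$, a contradiction.

Summing degrees in a forest gives $d(W)\ge|W|+2$. Finally, $G$ is a union of $k(|S|-1)$ paths. This bounds all degrees, hence $d(\overline S)$, and hence $|\overline S|$. ∎

The next lemma takes the place of the Marx–Wollan theorem. Put $p_0=4k^2(k+1)$.

**Lemma 10.** *Let $(G,S)$ be a network and let $Q\subseteq S$ with $|Q|\ge2$. If $|S|$ is sufficiently large in terms of $k$, $|Q|$ and $h$, then $(G,S)$ contains a network with terminal set $Q\cup Y$, where $Y\subseteq S\setminus Q$, $|Y|=h$ and $\lambda(Q,Y)\le p_0$.*

*Proof.* Take a minimal network $(K,Q)$ that is a reduction of $G$. Its edges $f$ correspond to edge-disjoint paths of $G$. Form a subdivision $K^*$ of $K$ on new vertices, replacing each $f$ by a copy $P_f$ of its path.

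Build $G^*$ from $G$ by deleting the edges of these paths, adding $K^*$, and joining each vertex of $K^*$ to its original by $k$ parallel edges. Call each such parallel class a *link*. Represent the terminals in $Q$ by the corresponding vertices of $K^*$.

Collapsing the links shows that $(G,S)$ contains $(G^*,S)$. The latter is a network, because every cut either contains a link or corresponds to a cut of $G$.

For $I\subseteq E(K)$, obtain $G_I$ from $G^*$ by deleting all links except those at vertices of the paths $P_f$ with $f\in I$.

**Claim.** *For every $y\in S\setminus Q$, there is $I$ with $|I|\le2k^2$ and $\lambda_{G_I}(y,Q)\ge k$.*

Start with $I=\emptyset$. Suppose that $\lambda_{G_I}(y,Q)=j<k$. It suffices to increase this value by adding at most $2k$ elements to $I$.

Let $W$ be the largest minimum $y$–$Q$ cut in $G_I$. At most $j$ paths $P_f$ contain an edge crossing $W$. Also $W\cap V(K)$ contains no terminal and has $d_K(W\cap V(K))\le j$. By Lemma 9, at most $j$ paths $P_f$ lie entirely in $W$. So at most $2j$ of the paths meet $W$. Add their indices to $I$, obtaining $I'$.

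Suppose that the connectivity is still $j$, and let $W'$ be the smallest minimum $y$–$Q$ cut in $G_{I'}$. Every minimum $y$–$Q$ cut of $G_{I'}$ is also one of $G_I$, so it lies between $W'$ and $W$.

Since $d_{G^*}(W')\ge k$, some link missing from $G_{I'}$ crosses $W'$. Its end in $K^*$ is outside $W$, by the choice of $I'$. Hence its other end is in $W'$. This link therefore crosses every minimum $y$–$Q$ cut of $G_{I'}$. Adding one more index restores the link and increases the connectivity. This proves the claim.

By Lemma 9, the number of possible sets $I$ is bounded in terms of $k$ and $|Q|$. So one set $I$ works for all members of some $h$-element set $Y$.

In $G_I$, the set $Q\cup Y$ is $k$-edge-connected. Indeed, a cut splitting it either splits $Q$, which is $k$-edge-connected in $K^*$, or separates $Q$ from some $y\in Y$.

Let $X$ be $V(K^*)$ minus the interiors of the paths $P_f$ with $f\in I$. Then $X$ separates $Q$ from $Y$. It is crossed only by end-edges of these paths and by links at their ends. So $d_{G_I}(X)\le2(k+1)|I|\le p_0$. ∎

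We now prove Theorem 3.

**Step 1: a long $p_0$-chain.** Apply Lemma 10 repeatedly, starting with $|Q|=2$ and moving one terminal from $Y$ to $Q$ after each application. For any prescribed $n$, if $S$ is large enough, we obtain a contained network with terminals $z_0,\dots,z_n$ such that
$$\lambda(\{z_0,\dots,z_i\},\{z_{i+1},\dots,z_n\})\le p_0\qquad(1\le i<n).$$

Let $X_i$ be the smallest minimum cut for the $i$th pair of sets. For $i<j$, the set $X_i\cap X_j$ separates the $i$th pair and $X_i\cup X_j$ separates the $j$th. Submodularity then gives $X_i\subseteq X_j$. So the $X_i$ form a $p_0$-chain.

**Step 2: a long $k$-chain.** Fix a target length $\ell$, and consider a sufficiently long $p$-chain with $p>k$. Pass to a minimal network on the same terminals.

Suppose that there are more than $4^pk\cdot2k\ell$ essential edges. Lemma 5 gives tight sets $Y_0\subsetneq\dots\subsetneq Y_{2k\ell}$. Each difference $Y_{j+2k}\setminus Y_j$ has at least $2k$ vertices and at most $2k$ crossing edges. By Lemma 9, it contains a terminal. So we have a $k$-chain of length $\ell$.

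Otherwise, by the count in the odd case of Lemma 7, some edge between different blocks is not essential. Delete it and replace $S$ by $S\setminus Z$. The result is a network in which $d(X_i)\le p-1$ for some $i$.

Apply this argument to many subchains separated by spare blocks, exactly as in Proposition 8. Induction on $p$ gives a contained network with a $k$-chain of length $\ell=3^kr$.

**Step 3: the blocks.** Contract $A$ and $B$ onto terminals $x$ and $y$. Retain just one terminal $z_i$ in each block, regarding its other vertices as non-terminals. We may assume that $d(z_i)=k$. To arrange this, transfer the role of $z_i$ to a new vertex in the same block, joined to it by $k$ parallel edges.

Fix $i$. Contract $X_{i-1}$ and $\overline{X_i}$ to single vertices, and take a minimal reduction of the resulting three-terminal network. All three terminals have degree $k$.

Every edge of this reduction crosses a tight set, and one side of the corresponding cut contains exactly one terminal. By Lemma 4(a) and minimality, that side is a single vertex. So every edge is incident with a terminal. A non-terminal $w$ cannot have two edges to the same terminal $z$, since then $d(\{w,z\})<k$. Thus every non-terminal is adjacent to all three terminals. If there are $s$ non-terminals, then each pair of terminals is joined by $m$ edges, where $2m+s=k$.

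In the uncontracted graph, this joins $\delta(X_{i-1})$ to $\delta(X_i)$ by $k$ edge-disjoint trails of three kinds:

1. $m$ trails through $z_i$;
2. $s$ trails, each joined to $z_i$ by an additional path inside $Z_i$, called its *tooth*;
3. $m$ further trails.

The teeth are edge-disjoint from each other and from the trails. Concatenating over all blocks gives $k$ edge-disjoint $x$–$y$ trails, again called rails. Each block labels each rail with one of the three kinds. Choose $r$ blocks that give the same labelling, and call their terminals $v_1,\dots,v_r$ in order.

Pair the rails of the first kind with those of the third kind. Each pair forms a closed trail through $v_1,\dots,v_r$ in order. Together they give an immersion of $C_{m,r}$. Each rail of the second kind, with its teeth, forms a connected subgraph containing all the $v_i$. Taking spanning trees of these subgraphs proves (a).

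For (b), we use an observation from [4, Section 8]. Three rails of the second kind, with their teeth, give one more closed trail through $v_1,\dots,v_r$. Join $v_i$ to $v_{i+1}$ using the first rail for odd $i<r$ and the second rail for even $i<r$. Join $v_r$ to $v_1$ using the third. In total we obtain multiplicity
$$m+\lfloor s/3\rfloor\ \ge\ \lfloor k/3\rfloor.$$

**Sharpness.** Take $k$ disjoint paths $w^j_1\dots w^j_n$, for $1\le j\le k$. Add terminals $z_1,\dots,z_n$, with $z_i$ adjacent to $w_i^1,\dots,w_i^k$. The terminals form a $k$-edge-connected set.

Suppose that $C_{t,r}$, with $r\ge3$, is immersed with all branch vertices among the terminals. Choose a branch vertex $z_i$ that has branch vertices on both sides of it. Exactly $2t$ paths of the immersion end at $z_i$. At least $t$ others join the two sides, since deleting a vertex of $C_{t,r}$ leaves a $t$-fold path.

Each of these $3t$ paths has some $w_i^j$ as an internal vertex. Each $w_i^j$ has degree $3$, so it is internal to at most one of them. Hence $3t\le k$. ∎
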